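\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}\newcommand{\bL}{\mathbf L}
\newcommand{\hP}{\widehat\P}\newcommand{\hQ}{\widehat\Q}
\newcommand{\tr}{\mathrm t}\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dist}{\mathrm{dist}}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\begin{document}
\title[Kac limits of Polaron measures]{Kac limits of Polaron measures without uniqueness: selection of the Pekar process and the critical time scale}
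\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small{\bf Abstract:}
We consider Brownian increments with the pair interaction $\eps\rho(\eps|t-s|)V(\omega_t-\omega_s)$. For $\rho(t)=e^{-t}$, Mukherjee and Varadhan identified the limit $\eps\to0$ as the Pekar process, assuming that the Pekar variational problem has a unique maximizer. We remove the assumptions of existence, uniqueness, regularity and rotational symmetry, and allow singular potentials of either sign and a class of convex kernels. Every limit point is a mixture of Pekar processes and Brownian motion, in total variation on bounded intervals. If the Pekar energy is positive, or $V$ has short range, only the components that maximize an explicit zero-point energy occur. In the remaining case the limit can fail to exist. For the Fr\"ohlich Polaron we also compute the limit of the total variation distance to the Pekar process on intervals of length $\ell/\eps$.}
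\end{quote}

\section{Introduction and summary}

Let $\P$ be the law of the increments of Brownian motion in $\R^d$, $d\ge1$. We study the limit $T\to\infty$, followed by $\eps\to0$, of
\begin{equation}\label{model}
d\hP_{\eps,T}=\frac1{Z_{\eps,T}}\exp\Big\{\frac12\int_{-T}^T\int_{-T}^T\eps\rho(\eps|t-s|)V(\omega_t-\omega_s)\,ds\,dt\Big\}d\P .
\end{equation}
Two assumptions are in force throughout.
\begin{itemize}
\item $V$ is even and lies in the closure $\cB$ of $C_c^\infty(\R^d)$ for the Kato norm $\|V\|=\sup_x\E_x\int_0^1|V(\omega_t)|dt$. This space contains $C_0(\R^d)$ and $|x|^{-\beta}$ for $0<\beta<\min(2,d)$.
\item $\rho$ is a continuous probability density on $[0,\infty)$, of class $C^2$ on $(0,\infty)$, with $\inf_{(0,R]}\rho''>0$ for every $R$. Examples are $e^{-t}$ and $\beta(1+t)^{-1-\beta}$, $\beta>0$.
\end{itemize}
The {\it Fr\"ohlich Polaron} is the case $d=3$, $V(x)=1/|x|$, $\rho(t)=e^{-t}$.

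Write $V(\mu,\mu')=\iint V(x-y)\mu(dx)\mu'(dy)$ and $I(\psi)=\frac12\|\nabla\psi\|_2^2$. The {\it Pekar problem} is
\begin{equation}\label{pekar}
g_0=\sup_{\|\psi\|_2=1}\cE(\psi),\qquad \cE(\psi)=V(\psi^2,\psi^2)-I(\psi).
\end{equation}
Spreading out $\psi$ shows that $g_0\ge0$.

\subsection{The Polaron measure and the Pekar process}
For a process $\Q$ with stationary increments, let $H(\Q)$ be its specific entropy relative to $\P$ \cite[Sect.~4.1]{MV}. Put
\[
J_\eps(\Q)=\E^\Q\int_0^\infty\eps\rho(\eps t)V(\omega_t-\omega_0)dt-H(\Q),\qquad g(\eps)=\sup_\Q J_\eps(\Q),
\]
with $J_\eps=-\infty$ if $H=\infty$. Infinite-volume limits of \eqref{model} maximize $J_\eps$. See Lemma \ref{l:thermo} for time-averaged limits, and \cite[Prop.~5.2, Sect.~5.2]{MV} for $\lim_T\hP_{\eps,T}$ in the cases treated there. From now on $(\hP_\eps)$ is {\it any} family with
\[
J_\eps(\hP_\eps)=g(\eps)-o(\eps).
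\]

Let $\mm$ be the set of measures $\mu=\psi^2dx$ with $\psi\ge0$ a maximizer in \eqref{pekar}, {\it together with the zero measure if $g_0=0$}. Let $\widetilde\mm$ be its quotient by translations. For $\mu\ne0$, $\hQ_\mu$ is the law of the increments of the {\it Pekar process}, the stationary diffusion with generator $\frac12\Delta+\nabla\log\psi\cdot\nabla$. We set $\hQ_0=\P$.

Donsker and Varadhan \cite{DV} proved $g(\eps)\to g_0$ for the Fr\"ohlich Polaron. Spohn \cite{Sp} predicted that $\hP_\eps$ behaves like the mean-field measure, which was analyzed in \cite{BKM}. Mukherjee and Varadhan \cite[Theorems 1.1 and 1.2]{MV} obtained the weak convergence $\hP_\eps\Rightarrow\hQ_\mu$ for $\rho(t)=e^{-t}$. They treat the Coulomb potential, and radial $V\in C_0$ with a smooth positive maximizer that is unique up to translations. Averages of two-point functions at times of order $1/\eps$ were identified in \cite{BMSV}.

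\subsection{The zero-point energy}
For $0\ne\mu=\psi^2\in\mm$ the Euler--Lagrange equation reads
\[
\cL\psi=0,\qquad \cL=\lambda-\tfrac12\Delta-p,\qquad p=2V*\mu,\qquad\lambda=2g_0+I(\psi)>0.
\]
Thus $\cL\ge0$ has a spectral gap. Let $\cR$ be its inverse on $\psi^\perp$, with $\cR\psi=0$. For even $U\in\cB$ let $\psi U\psi$ be the operator with kernel $\psi(x)U(x-y)\psi(y)$, and put
\begin{equation}\label{Kt}
K(U)=4\cR^{1/2}\psi U\psi\,\cR^{1/2},\qquad \tr_\mu(U)=\int_0^\infty\big[\E^{\hQ_\mu}U(\omega_t-\omega_0)-U(\mu,\mu)\big]dt .
\end{equation}
We will see that $K=K(V)$ is a Hilbert--Schmidt operator on $\psi^\perp$ with $K\le1$. Let $\hat\rho(\zeta)=\int_0^\infty\rho(t)\cos(\zeta t)dt$ and $\det_2(1-B)=\det((1-B)e^B)$. Define
\[
\Lambda(\mu)=\rho(0)\,\tr_\mu(V)-\frac1{2\pi}\int_0^\infty\log{\det}_2\big(1-\hat\rho(\zeta)K\big)d\zeta .
\]
For the Fr\"ohlich Polaron $\tr_\mu(V)=\frac14\mathrm{Tr}K$, and the formula becomes $\Lambda=\frac12\mathrm{Tr}(1-\sqrt{1-K})$.

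Let $\mathsf GU(x)=\int_0^\infty\E_xU(\omega_t)dt$. We say that $V$ has {\it short range} if $d\ge3$ and $\mathsf G|V|$ is bounded and vanishes at infinity. In that case we put $\tr_0(V)=\mathsf GV(0)$ and $\Lambda(0)=\rho(0)\tr_0(V)$.

\subsection{Main results}
Let $\|\Q-\Q'\|_S=\sup_E|\Q(E)-\Q'(E)|$, where $E$ ranges over events depending on the increments in $[0,S]$.

\begin{theorem}[Identification of all limit points]\label{t1}
Every sequence $\eps\to0$ has a subsequence along which, for some probability measure $\Theta$ on $\widetilde\mm$,
\begin{equation}\label{mixture}
\Big\|\hP_\eps-\int\hQ_\mu\,\Theta(d\mu)\Big\|_S\to0\qquad\text{for every }S<\infty.
\end{equation}
In particular, if \eqref{pekar} has no maximizer, then $\hP_\eps\to\P$.
\end{theorem}

\begin{theorem}[Selection]\label{t2}
Suppose that
\begin{equation}\tag{S}\label{S}
g_0>0\qquad\text{or}\qquad V\text{ has short range}.
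\end{equation}
Then $g(\eps)=g_0+\eps\max_\mm\Lambda+o(\eps)$, and \eqref{mixture} holds with $\Theta$ carried by the maximizers of $\Lambda$. If $\Lambda$ has a single maximizer $\mu$ in $\widetilde\mm$, then $\hP_\eps\to\hQ_\mu$.
\end{theorem}

Here $\widetilde\mm$ may be infinite and its elements may be degenerate. For the next result we assume
\begin{equation}\tag{N}\label{N}
g_0>0,\qquad\widetilde\mm=\{\mu\},\qquad\cN:=\ker(1-K)\text{ has dimension }d.
\end{equation}
The Coulomb potential in $\R^3$ satisfies \eqref{N} by \cite{Li,Le}; see \cite[Lemma 1.1]{MMS} for this form of non-degeneracy. Let $\cH_\ell$ be the orthogonal complement of the constant $\cN$-valued functions in $L^2([0,\ell];\psi^\perp)$. Define $C_\ell$ on $\cH_\ell$ by
\[
\la f,C_\ell f\ra=\frac1{2\pi}\int_\R\big\la\hat f(\zeta),(1-\hat\rho(\zeta)K)^{-1}\hat f(\zeta)\big\ra d\zeta,\qquad\hat f(\zeta)=\int_0^\ell e^{i\zeta s}f(s)ds .
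\]
Let $\mathbf N(C)$ be the centered Gaussian law indexed by $\cH_\ell$ with covariance $C$.

\begin{theorem}[The critical time scale]\label{t3}
Under \eqref{N}, and in particular for the Fr\"ohlich Polaron,
\[
\lim_{\eps\to0}\|\hP_\eps-\hQ_\mu\|_{\ell/\eps}=\|\mathbf N(C_\ell)-\mathbf N(1)\|_{\mathrm{TV}}\in(0,1)\qquad\text{for every }\ell>0.
\]
The right side tends to $0$ as $\ell\to0$ and to $1$ as $\ell\to\infty$.
\end{theorem}

The last result shows that the selection is effective and that \eqref{S} cannot be dropped.

\begin{theorem}\label{t4}
For $d=3$ and each $\rho$ there are smooth radial potentials in $C_0$ with the following respective properties.
\begin{enumerate}
\item[(a)] $g_0=0$, and \eqref{pekar} has a smooth positive maximizer $\psi$, unique up to translations. Under the mean-field measure $\propto\exp\{T^{-1}\iint_{[0,T]^2}V(\omega_t-\omega_s)\}d\P$, the occupation measure concentrates at the translates of $\psi^2$. Nevertheless $\hP_\eps\to\P$.
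\item[(b)] $g_0>0$ and $\Lambda$ is not constant on $\mm$.
\item[(c)] No family of maximizers of $J_\eps$ has a weak limit as $\eps\to0$.
\end{enumerate}
\end{theorem}

By (a), the mean-field approximation can fail at the level of path measures. Part (a) also shows that \cite[Theorem 1.2]{MV} needs the additional hypothesis $g_0>0$, which holds in the Coulomb case. We do not determine $\Theta$ when $\Lambda$ has several maximizers.

For the Fr\"ohlich Polaron, the expansion of $g(\eps)$ is known, with a power-law error, from Mitrouskas, My\'sliwy and Seiringer \cite{MMS} and Brooks and Seiringer \cite{BS}. These works followed \cite{FS,FeS} on confined models, and Mitrouskas \cite{Mi} has extended them to excited eigenvalues. They rely on uniqueness, non-degeneracy and a self-adjoint Hamiltonian, none of which is available in Theorem \ref{t2}. Selection by zero-point energy is classical for semiclassical Schr\"odinger operators \cite{Si2}. Part (c) is an analogue of the non-convergence of Gibbs states at zero temperature \cite{CH}.

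\subsection{Outline of the proof}
A convex kernel is a mixture of triangular ones, so $J_\eps$ is a mixture of mean-field functionals. This is a variant of the averaging in \cite{DV}. It lets us compare $J_\eps$ with a model on one interval of length $T=\tau/\eps$ with reflecting ends.

Laplace's method, as in \cite{BDT}, cannot be applied to that model directly. Translations and other flat directions contribute powers of $T$, which would hide $\Lambda$. We therefore condition on the past, and pin the occupation measure weakly to that of the preceding time interval. The pinned problem is non-degenerate. Stationarity shows that the pin costs little, and the Gaussian determinant then yields $\tau\Lambda$. The loss in this argument is a relative entropy, and its smallness gives Theorem \ref{t3}.

\smallskip\noindent{\it Organization of the article:} Section \ref{s2} contains entropy estimates and stability properties of \eqref{pekar}. Section \ref{s3} treats Gaussian fluctuations, and Section \ref{s4} the pinned Laplace estimate. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, and Theorems \ref{t3} and \ref{t4} in Section \ref{s6}.

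\section{Entropy estimates and stability of the Pekar problem}\label{s2}

\subsection{Notation and basic estimates}
Paths of increments are normalized by $\omega_0=0$. We write $L_{[s,t]}$ for the normalized occupation measure on $[s,t]$, and $L=L_{[0,T]}$. For a probability measure $\mu$ we set $I(\mu)=I(\sqrt{d\mu/dx})\in[0,\infty]$, which is convex in $\mu$.

Let $A(x)=e^{-|x|^2}$, and let $|\sigma|_A=A(\sigma,\sigma)^{1/2}$, a Hilbert norm on signed measures. Distances between measures refer to this norm. We use three facts about it.
\begin{itemize}
\item For $U\in C_0$, $U(\mu,\mu')$ is uniformly continuous on sub-probability measures. (Approximate $U$ by functions with Fourier transform in $C_c$.)
\item On probability measures it induces the weak topology.
\item $|\mu|_A\to0$ if and only if $\sup_x\mu(B(x,1))\to0$. This holds when $I(\mu)\to0$.
\end{itemize}

Khasminskii's lemma, and then Jensen's inequality in the earlier time variable, give
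\begin{equation}\label{khas}
\E_xe^{\int_0^T|U|(\omega_t)dt}\le2^{T+1}\ \text{ if }\|U\|\le\tfrac12,\qquad \E e^{T|U|(L,L)}\le2^{T+1}\ \text{ if }\|U\|\le\tfrac14 .
\end{equation}
The same lemma and the Feynman--Kac formula give
\begin{equation}\label{form}
\big\||U|*\varphi^2\big\|_\infty\le2\|U\|\big(I(\varphi)+\|\varphi\|_2^2\big),\qquad\int|U|\varphi^2\le\big\|\mathsf G|U|\big\|_\infty I(\varphi).
\end{equation}
Applying the second bound to $|U|*\mu$, we get for $U$ of short range
\begin{equation}\label{short}
|U|(\mu,\mu)=o(I(\mu))\qquad\text{as }|\mu|_A\to0 .
\end{equation}

By \cite[(4.1), Lemma 4.1]{MV}, $TH(\Q)$ is the mean entropy, relative to $\P$, of the law on $[0,T]$ given the past. Hence, if $F$ depends on the past and on the increments in $[0,T]$,
\begin{equation}\label{ent}
\E^\Q F\le TH(\Q)+\E^\Q\log\E e^F,
\end{equation}
where the inner expectation is over Brownian increments on $[0,T]$. In particular
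\begin{equation}\label{trunc}
\E^\Q|U|(L,L)\le4\|U\|\big(H(\Q)+1+1/T\big).
\end{equation}
Estimates \eqref{form} and \eqref{trunc} allow us to approximate $V$ by elements of $C_c$ whenever $I$ or $H$ is bounded.

Let $\varpi(d\ell)=\frac12\ell^2\rho''(\ell)d\ell$. This is a probability measure with $\int\ell^{-1}d\varpi=\rho(0)/2$, and we have P\'olya's representation
\[
\rho(t)=\int\frac2\ell\Big(1-\frac t\ell\Big)_+\varpi(d\ell),\qquad\hat\rho(\zeta)=\int\Big(\frac{\sin(\ell\zeta/2)}{\ell\zeta/2}\Big)^2\varpi(d\ell).
\]
With $M(T)=\E^\Q V(L,L)$ it follows that
\begin{equation}\label{mix}
J_\eps(\Q)=\int\big[M(\ell/\eps)-H(\Q)\big]\varpi(d\ell).
\end{equation}
There is also a pathwise version. For $S=\ell/\eps$, let $\mathcal I_u$ be the partition of $[0,T]$ by the points of $u+S\mathbb Z$. Then
\begin{equation}\label{blocks}
\frac12\iint_{[0,T]^2}\eps\rho(\eps|t-s|)W(s,t)=\int\varpi(d\ell)\int_0^S\frac{du}S\sum_{I\in\mathcal I_u}\frac1S\iint_{I^2}W(s,t).
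\end{equation}

For large $R$ let $\varpi_R$ be $\varpi$ conditioned on $[1/R,R]$, and $\rho_R$ the corresponding kernel. Then $\hat\rho_R\to\hat\rho$ and $\rho_R(0)\to\rho(0)$. Moreover, with $c>0$ independent of $R$,
\begin{equation}\label{hat}
0\le\hat\rho_R\le2\hat\rho\in L^1,\qquad\hat\rho_R(\zeta)\le4R^2\zeta^{-2},\qquad1-\hat\rho_R(\zeta)\ge c\min(1,\zeta^2).
\end{equation}

\begin{lemma}\label{l:thermo}
As $T\to\infty$, $\frac1{2T}\log Z_{\eps,T}\to g(\eps)$. Let $\Q_T$ be obtained by concatenating independent copies of $\hP_{\eps,T}$ and shifting time uniformly. Then $(\Q_T)$ is tight and its limit points maximize $J_\eps$.
\end{lemma}
\begin{proof}
The lower bound $g(\eps)$ follows from \eqref{ent}. By \eqref{blocks}, H\"older's inequality and \eqref{khas}, the partition function of $|U|$ is at most $e^{CT}$ if $\|U\|\le\frac14$ and $T\ge1$. Split $V$ into a function in $C_c$ and a small remainder $U$. The entropy inequality gives $\Ent(\hP_{\eps,T}|\P)\le CT$, and shows that $U$ contributes $O(\|U\|)$ to the mean energy per unit time. The same holds under $\Q_T$ by \eqref{trunc}, since $2TH(\Q_T)=\Ent(\hP_{\eps,T}|\P)$. For the bounded part, boundary terms are $o(T)$. Thus $\frac1{2T}\log Z_{\eps,T}=J_\eps(\Q_T)+o(1)$. Finally, the level sets of $H$ are compact \cite[Lemma 4.1]{MV}, and $J_\eps$ is upper semicontinuous on them.
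\end{proof}

\subsection{Stability}
We begin with a concentration-compactness argument \cite{Lio}.

\begin{lemma}\label{l:cc}
Let $\psi_k\ge0$ be normalized, with $\cE(\psi_k)\to g_0$. Along a subsequence, either translates of $\psi_k$ converge in $H^1$ to a maximizer, or $g_0=0$ and $I(\psi_k)\to0$.
\end{lemma}
\begin{proof}
The sequence is bounded in $H^1$ by \eqref{form}. If $|\psi_k^2|_A\to0$, then $V(\psi_k^2,\psi_k^2)\to0$ and we are in the second case. Otherwise, translates of a subsequence converge weakly to some $\psi$ with $s=\|\psi\|_2^2>0$. By Rellich's theorem, $\cE(\psi_k)=\cE(\psi)+\cE(\psi_k-\psi)+o(1)$. Homogeneity gives
\begin{equation}\label{hom}
\cE(\varphi)\le\|\varphi\|_2^4\,g_0-(1-\|\varphi\|_2^2)I(\varphi)\qquad\text{for }\|\varphi\|_2\le1.
\end{equation}
So $g_0\le(s^2+(1-s)^2)g_0-(1-s)I(\psi)$, which forces $s=1$. Then the potential energies converge, and hence so do the kinetic energies.
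\end{proof}

Consequently $\widetilde\mm$ is nonempty and compact for the distance between orbits. Away from $0$ its topology is that of $H^1$ modulo translations. With $I(0):=0$, the function $I=V(\mu,\mu)-g_0$ is continuous on it. By \eqref{form}, $\|p\|_\infty$ is bounded on $\mm$ and tends to $0$ as $\mu\to0$. Under \eqref{S}, the point $0$ is absent or isolated, by \eqref{short}.

For $0\ne\mu\in\mm$ and normalized $\varphi$ we have
\begin{equation}\label{hess}
g_0-\cE(\varphi)=\la\varphi,\cL\varphi\ra-V(\varphi^2-\mu,\varphi^2-\mu).
\end{equation}
The second variation in a direction $v\perp\psi$ is $\la\cL^{1/2}v,(1-K)\cL^{1/2}v\ra$. Hence $K\le1$, and translation invariance gives $\cL^{1/2}\partial_i\psi\in\ker(1-K)$.

\begin{lemma}\label{l:avg}
Let $\bar\mu=\int\mu_s\,w(ds)$ be an average of probability measures. Then
\[
V(\bar\mu,\bar\mu)-\int I(\mu_s)\,dw\le g_0 .
\]
If the left side tends to $g_0$ along a sequence of such averages, then along a subsequence one of the following holds: $g_0=0$ and $\int I(\mu_s)dw\to0$; or, after a common translation, $\int\|\sqrt{\mu_s}-\psi\|_{H^1}^2dw\to0$ for a maximizer $\psi$.
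\end{lemma}
\begin{proof}
The inequality follows from convexity of $I$. Along the sequence, Lemma \ref{l:cc} applies to $\sqrt{\bar\mu}$, and $\int I(\mu_s)dw-I(\bar\mu)\to0$. If $\sqrt{\bar\mu}\to\psi$, then
$\int\la\sqrt{\mu_s},\cL\sqrt{\mu_s}\ra dw=\lambda-\bar\mu(p)+\int I(\mu_s)dw\to0$,
and the spectral gap concludes the proof.
\end{proof}

\begin{lemma}\label{l:two}
Under \eqref{S} there is $b>0$ such that, for all probability measures $\mu_1,\mu_2$ with mean $\bar\mu$,
\[
V(\bar\mu,\bar\mu)-\tfrac12\big(I(\mu_1)+I(\mu_2)\big)\le g_0-2b|\mu_1-\mu_2|_A^2 .
\]
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{l:avg} applies to a sequence of counterexamples with $b\to0$. Its first alternative contradicts \eqref{short} for $U=|V|+4A$.

In the second, put $u=\frac12(\sqrt{\mu_1}+\sqrt{\mu_2})\to\psi$ and $v=\frac12(\sqrt{\mu_1}-\sqrt{\mu_2})\to0$, and let $s=\|v\|_2^2$. The left side equals
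\[
\cE(u)+\int v^2\,V*(2u^2+v^2)-I(v).
\]
By \eqref{hom}, $\cE(u)\le g_0-\lambda s+o(s)$. By \eqref{form}, $V*(2u^2+v^2)\to p$ uniformly. So the left side is at most $g_0-\la v,\cL v\ra+o(s)$. Since $v\perp u$ and $u\to\psi$, the gap bounds this by $g_0-cs$. But $|\mu_1-\mu_2|_A^2\le\|4uv\|_1^2\le16s$, a contradiction.
\end{proof}

\section{Gaussian fluctuations of quadratic functionals}\label{s3}

A {\it form} is a finite sum $\Phi=\sum_ir_i\otimes V_i$. Here $V_i\in\cB$ is even, and $r_i$ is a uniform limit of symmetric dyadic step functions on $[0,1]^2$. For a profile $\sigma=(\sigma_s)_{0\le s\le1}$ of signed measures we put
\[
\Phi(\sigma)=\sum_i\iint r_i(s,t)V_i(\sigma_s,\sigma_t)\,ds\,dt,\qquad\|\Phi\|=\sum_i\|r_i\|_\infty\|V_i\| .
\]
A path on $[0,T]$ defines the profile $\bL_s=\delta_{\omega(sT)}$. For $n$ a power of two, $L_1,\dots,L_n$ are the occupation measures of the $n$ equal subintervals of $[0,T]$.

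\subsection{The reference measure}
For a potential $p$ let $\lambda(p)=\sup\mathrm{spec}(\frac12\Delta+p)$ and $\cL=\lambda(p)-\frac12\Delta-p$.

\begin{lemma}\label{l:semi}
Let $p_0\in\cB$ with $\lambda(p_0)>0$. On a $\|\cdot\|$-neighborhood of $p_0$ in $\cB+L^\infty$, $\lambda(p)$ is a simple eigenvalue, analytic in $p$. Its normalized eigenfunction $\psi>0$ depends continuously on $p$ in $L^1\cap L^\infty$. Writing $S_t=e^{-t\cL}=\psi\otimes\psi+q_t$, we have, uniformly in $p$ and $x$,
\begin{equation}\label{semi}
\int|q_t(x,y)|dy\le Ce^{-ct},\qquad\int\psi|U|+\int_0^\infty\!\!\int\big(|q_t|+e^{-t}S_t\big)(x,y)|U(y)|\,dy\,dt\le C\|U\| .
\end{equation}
\end{lemma}
\begin{proof}
By the Feynman--Kac formula and \eqref{khas}, $e^{\Delta/2+p}$ is analytic in $p$ as an operator on $L^1$. It maps $L^1$ into $L^2$ \cite[Theorem B.1.1]{Si1}. Its difference with $e^{\Delta/2}$ is compact on $L^1$ for $p\in C_c$, by Duhamel's formula, and hence for $p=p_0$.

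So the spectrum of $e^{\Delta/2+p_0}$ outside the unit disc consists of isolated eigenvalues, with generalized eigenfunctions in $L^2$. By symmetry and interpolation, its spectral radius is at least $e^{\lambda(p_0)}>1$. Thus $e^{\lambda(p_0)}$ is a simple dominant eigenvalue on $L^1$. Analytic perturbation theory and duality give all the claims except the last bound.

For that bound, Cauchy--Schwarz and \eqref{khas} give $\int_0^1S_t|U|dt\le C\|U\|$. Now use $\psi=S_t\psi$, $q_{n+t}=q_nS_t$ and $S_{n+t}=S_nS_t$.
\end{proof}

For such $p$ we keep the notation $\mu=\psi^2$, $\cR=\int_0^\infty q_tdt$ and \eqref{Kt}. For bounded $U$, the kernel of $\cR\psi U\psi$ is at most $C\|U\|\psi(y)$ in absolute value. Taking the trace of its square and using density, we get the first of the bounds
\[
\|K(U)\|_{\HS}\le C\|U\|,\qquad|\tr_\mu(U)|\le C\|U\| .
\]
The second is immediate from \eqref{semi}. Both quantities are continuous in $p$ for bounded $U$, and hence jointly continuous in $(p,U)$. If $\hat U\in L^1$, then $\mathrm{Tr}K(U)=4\tr_\mu(U)$.

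For self-adjoint $B\le1-\gamma$ with $0<\gamma\le1$,
\begin{equation}\label{det}
0\le-\log{\det}_2(1-B)\le\|B\|_{\HS}^2\log(e/\gamma).
\end{equation}
With \eqref{hat}, this shows that $\Lambda$ is finite and jointly continuous in $V\in\cB$ and the maximizer $\psi\in H^1$.

Our reference measure, and the functional of interest, are
\[
d\nu=d\nu_{x,T}=\exp\Big\{\int_0^T\big(p(\omega_t)-\lambda(p)\big)dt\Big\}d\P_x,\qquad Y=Y(\Phi)=T\,\Phi(\bL-\mu).
\]
The mass of $\nu$ is $S_T1(x)\le C$.

\subsection{Small forms}
The next bound is a Markov analogue of a moment estimate for independent variables; compare \cite{JW}.

\begin{lemma}\label{l:small}
There are $c,C>0$ such that $\nu_{x,T}(e^Y)\le C$ whenever $\|\Phi\|\le c$, uniformly in $x$, in $T>0$ and in $p$ as in Lemma \ref{l:semi}.
\end{lemma}
\begin{proof}
We have $Y=T^{-1}\iint W(s,\omega_s;t,\omega_t)dsdt$. The kernel $W$ has $\mu$-mean zero in each space variable, and $|W|\le U(x-y)$ with $\|U\|\le C\|\Phi\|$. In $\nu(Y^n)$, order the $2n$ times, which can be done in $(2n)!$ ways. Each ordering gives a chain of $2n$ space variables and $2n+1$ kernels $S_t$, whose durations add up to $T$. We attach each factor $W$ to its later variable. After taking absolute values, we integrate from the last variable to the first. We claim that each chain is at most $C^{n+1}\|\Phi\|^nT^n/n!$.

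Suppose $n>T$. For the $n$ kernels that lead to a variable carrying a factor $W$, insert $e^{-t}$ and use \eqref{semi}. This costs $e^T\le e^n$. For the other kernels use $S_t1\le C$. Their durations, without the last one, range over a set of volume at most $T^n/n!$.

Suppose $n\le T$. Before taking absolute values, expand each $S_t$ as $\psi\otimes\psi+q_t$. A term with two adjacent factors $\psi\otimes\psi$ vanishes, because the variable between them is integrated against $\mu$. So there are $j\le n+1$ such factors. Their durations contribute a volume at most $T^{j-1}/(j-1)!\le T^n/n!$, and the other durations are integrated over $(0,\infty)$ using \eqref{semi}. If $j=0$, we eliminate the last duration instead.

This proves the claim. Hence $|\nu(Y^n)|\le C\,n!\,(4C\|\Phi\|)^n$, and we sum the series for $\cosh Y$.
\end{proof}

\subsection{The Gaussian limit}
A {\it test function} $h(s,x)$ on $[0,1]\times\R^d$ is a step function of $s$, bounded and continuous in $x$. Put
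\[
\xi(h)=\sqrt T\int_0^1(\bL_s-\mu)(h(s,\cdot))ds,\qquad\iota h=\sqrt2\,\cR^{1/2}(\psi h)\in L^2([0,1];\psi^\perp),\qquad\Gamma(h)=\|\iota h\|^2 .
\]
In the limit, $\xi(h)$ will be a white noise evaluated at $\iota h$; we keep the letter $\xi$ for it. Let $B=\sum_ir_i\otimes K(V_i)$, acting on $L^2([0,1];\psi^\perp)$. Let $\beta_j$ be its eigenvalues and $\xi_j$ the coordinates of the noise in an eigenbasis. Define
\[
Y_\infty=2\sum_i\tr_\mu(V_i)\int_0^1r_i(s,s)ds+\frac12\sum_j\beta_j(\xi_j^2-1).
\]
If $B<1$, then $\log Ee^{Y_\infty}=EY_\infty-\frac12\log\det_2(1-B)$.

\begin{lemma}\label{l:gauss}
Let $p_k\to p$ in $\cB$ with $\lambda(p)>0$, let $T_k\to\infty$, and let $x_k$ be arbitrary. Define $\nu_k$, $Y$ and $\xi$ from $(p_k,x_k,T_k)$, and the limiting objects from $p$.
\begin{enumerate}
\item[(i)] For bounded Lipschitz $F$ and bounded $f\ge0$,
\[
\nu_k\big(F(Y,\xi(h_1),\dots,\xi(h_j))f(\omega_{T})\big)-\psi(x_k)\la\psi,f\ra\,EF\big(Y_\infty,\xi(h_1),\dots,\xi(h_j)\big)\to0.
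\]
\item[(ii)] If $B<1$, there are $n$, $\delta>0$ and $\alpha>1$ such that $\limsup_k\nu_k(e^{\alpha Y};E_{n,\delta})<\infty$, where
\[
E_{n,\delta}=\{\max_{i\le n}|L_i-\mu|_A\le\delta\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1.} Fix the time partition and a bound on $\|h\|_\infty$. Apply Lemma \ref{l:semi} to $p_k+\theta h$ on each time interval. Second order perturbation theory gives, for small $\theta$,
\begin{equation}\label{lin}
\nu_k\big(e^{\theta\sqrt T\xi(h)}\big)\le C\exp\big\{T\big(\tfrac12\theta^2\Gamma_k(h)+C|\theta|^3\big)\big\},
\end{equation}
and $\Gamma_k\to\Gamma$ uniformly. For $\theta=u/\sqrt T$, the same computation gives
\[
\nu_k\big(e^{u\xi(h)}f(\omega_T)\big)-\psi(x_k)\la\psi,f\ra e^{u^2\Gamma(h)/2}\to0,
\]
uniformly in $h$. This proves (i) for the linear statistics, with convergence of moments.

Let $0<v<v'$. By Chebyshev's inequality and \eqref{lin}, there is $\delta'>0$ such that, for large $k$,
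\begin{equation}\label{rank1}
\nu_k\big(e^{\xi(h)^2/2v'};\ |\xi(h)|\le\delta'\sqrt T\big)\le C\qquad\text{whenever }\Gamma(h)\le v.
\end{equation}

{\bf Step 2.} Write $\Phi=\Phi'+\Phi''$, where $\|\Phi''\|$ is as small as we wish, and $\Phi'$ has step kernels and potentials with Fourier transforms in $C_c$. Diagonalizing the kernels and using Fourier inversion,
\[
Y(\Phi')=\int\xi(h_z)^2\,\varsigma(dz).
\]
Here $\varsigma$ is a finite signed measure on a compact set. The test functions $h_z$ share a dyadic time partition into $n$ intervals, are uniformly bounded and equicontinuous in $x$, and $z\mapsto\iota h_z$ is continuous. The operator of $\Phi'$ is $B'=2\int\iota h_z\otimes\iota h_z\,d\varsigma$.

Given $\eta\in(0,1)$, choose a map $z\mapsto[z]$ with finite range and $\Gamma(h_z-h_{[z]})\le\eta^3$. Then
\[
\Big|Y(\Phi')-\int\xi(h_{[z]})^2d\varsigma\Big|\le\eta\int\xi(h_{[z]})^2d|\varsigma|+Y_2,\qquad Y_2=\frac2\eta\int\xi(h_z-h_{[z]})^2d|\varsigma| .
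\]
In the limit, the right side has $\nu_k$-integral $O(\eta)$. Also $\nu_k(|Y(\Phi'')|)\le C\|\Phi''\|$ by Lemma \ref{l:small}. Thus $Y$ is approximated by quadratic polynomials in finitely many $\xi(h)$. The same polynomials approximate $Y_\infty$ in $L^2$, and (i) follows.

{\bf Step 3.} We have $Y\le Y_1+Y_2+Y(\Phi'')$, with $Y_1=\int\xi(h_{[z]})^2d(\varsigma+\eta|\varsigma|)$. Choose $\kappa\in(0,1)$ with $B<\kappa$. Then choose $\alpha,\alpha_1>1$ with $\alpha\alpha_1\kappa<1$. We use H\"older's inequality with exponents $\alpha_1,\alpha_2,\alpha_2$.

Take $\Phi''$ so small that $B'<\kappa$ and Lemma \ref{l:small} applies to $\alpha\alpha_2\Phi''$. For small $\eta$, the finite rank operator of $Y_1$ is still less than $\kappa$. Diagonalizing it and taking a net of the unit sphere, we get $Y_1\le\frac\kappa2\max_j\xi(f_j)^2$ for finitely many test functions with $\Gamma(f_j)\le1$. This term is handled by \eqref{rank1}. For small $\eta$ so is $Y_2$, after Jensen's inequality in $z$, with $v=\eta^3$ and $v'=2\eta^3$.

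Finally, for small $\delta$ and large $k$, the constraints $|\xi(h)|\le\delta'\sqrt T$ all hold on $E_{n,\delta}$, by equicontinuity.
\end{proof}

The Brownian counterpart is simpler.

\begin{lemma}\label{l:free}
If all $V_i$ have short range, then for small $\delta$,
\[
\limsup_{T\to\infty}\log\E\big[e^{T\Phi(\bL)};|L|_A\le\delta\big]\le2\sum_i\tr_0(V_i)\int_0^1r_i(s,s)ds .
\]
\end{lemma}
\begin{proof}
$T\Phi(\bL)$ converges in probability to the right side. Indeed, the ergodic theorem applies to the part $|t-s|\le S$, and the rest is small in $L^1$ for large $S$. It remains to bound $\E[e^{2T\Phi(\bL)};|L|_A\le\delta]$.

Let $U=\sum\|r_i\|_\infty|V_i|$ and $X_t=\frac4T\iint_{s<u<t}U(\omega_u-\omega_s)$. Stop $X$ when $\sup_x\frac1T\int_0^t\mathsf GU(x-\omega_s)ds$ reaches $\eta$. For small $\delta=\delta(\eta)$, this does not happen on $\{|L|_A\le\delta\}$. Over any time span $\eta T$, the conditional expected increase of the stopped process is at most $4\eta(1+\|\mathsf GU\|_\infty)$. Choose $\eta$ so that this is at most $\frac12$. Khasminskii's lemma for increasing processes then bounds its exponential moment by $2^{1+1/\eta}$.
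\end{proof}

\section{A Laplace estimate with pinning}\label{s4}

\subsection{Three forms and their large deviations}
Let $\Phi^0=1\otimes V$. Under \eqref{S}, let
\[
\Phi^b(\sigma)=\Phi^0(\sigma)+b|\sigma'-\sigma''|_A^2,
\]
where $\sigma',\sigma''$ are the averages of $\sigma_s$ over the two halves of $[0,1]$. Here $b$ is from Lemma \ref{l:two}, reduced so that $4bK(A)<1$ on $\mm\setminus\{0\}$.

For $\tau>R$, let $\Phi^{R,\tau}=r\otimes V$ with the reflected kernel
\[
r(s,t)=\tfrac\tau2\big[\rho_R(\tau|t-s|)+\rho_R(\tau(t+s))+\rho_R(\tau(2-t-s))\big].
\]
Let $P_\ell(u,ds)$ be the uniform law on the interval of length $\ell/\tau$ centered at $u$, folded into $[0,1]$ by reflection. It is a symmetric Markov kernel, and $r=\int P_\ell^2\,\varpi_R(d\ell)$. The eigenfunctions of $r$ are $\cos(\pi js)$, with eigenvalues $\hat\rho_R(\pi j/\tau)$, $j\ge0$.

All three forms are {\it stable} in the following sense. For profiles of probability measures, $\Phi(\mu_\cdot)-\int I(\mu_s)ds\le g_0$, and if the left side tends to $g_0$, then $\inf_{\mu\in\mm}\int|\mu_s-\mu|_Ads\to0$.

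For $\Phi^0$ this is Lemma \ref{l:avg}. For $\Phi^b=\frac12(\Phi^0+\Phi^{2b})$ we use Lemma \ref{l:two} in addition. For $\Phi^{R,\tau}$, apply Lemma \ref{l:avg} with $w=P_\ell(u,\cdot)$ and integrate over $u$ and $\ell$. This gives the inequality and, along a maximizing sequence,
\[
\int\dist(\mu_s,\mm)ds\to0,\qquad\iint r(s,t)|\mu_s-\mu_t|_A^2\,ds\,dt\to0.
\]
The spectral gap of $r$ completes the argument.

\begin{lemma}\label{l:ld}
Let $\Phi$ be stable and $d_n=\inf_{\mu\in\mm}\max_{i\le n}|L_i-\mu|_A$. For each $n$ and $\delta>0$ there is $c>0$ such that
\[
\limsup_{T\to\infty}\frac1T\log\E\exp\big\{T\big(\Phi(\bL)+c\mathbf 1\{d_n>\delta\}\big)\big\}\le g_0 .
\]
\end{lemma}
\begin{proof}
{\bf Step 1.} For $\|f\|_\infty\le M$ and $T\ge1$,
\begin{equation}\label{fk}
\E e^{TL(f)}\le C_MT^de^{T\lambda(f)} .
\end{equation}
To see this, discard the event $|\omega_T|>T^2$ and use the $L^2$ bound on the semigroup after time $1$.

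Let $I_M(\sigma)=\inf_\mu[I(\mu)+M|\mu-\sigma|_A]$, the infimum being over probability measures. We claim that $\E e^{TI_M(L)}=e^{o(T)}$. The function $I_M$ is convex and $M$-Lipschitz. A subgradient $f$ at a point $\sigma$ has norm at most $M$, so $\|f\|_\infty\le M$. Since $I\ge I_M$, it also satisfies $\lambda(f)\le\sigma(f)-I_M(\sigma)$. Hence
\[
I_M(L)\le L(f)-\lambda(f)+2M\eta\qquad\text{on }\{|L-\sigma|_A\le\eta\}.
\]
By Maurey's sampling argument, each probability measure on $B(0,T^2)$ is within $\eta$ of the empirical measure of $\lceil4/\eta^2\rceil$ points on a grid of mesh $c\eta$. So polynomially many balls suffice. The path leaves $B(0,T^2)$ with probability at most $Ce^{-cT^3}$, and $I_M$ is bounded on probability measures. The claim follows from \eqref{fk}.

{\bf Step 2.} By stability, for small $c'>0$ the functional $F=\Phi+c'(d_n-\delta/2)_+$ satisfies $F-\int I\le g_0$ on profiles. It suffices to bound $\E e^{TF}$. Obtain $F'$ by replacing $\Phi$ with a form at distance at most $\eta^2$, having potentials in $C_c$ and kernels constant on a dyadic grid of size $n'\ge n$. H\"older's inequality and \eqref{khas} give
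\[
\log\E e^{TF}\le(1-\eta)\log\E e^{TF'/(1-\eta)}+\eta(T+1).
\]
Now $F'$ is a bounded, uniformly continuous function of $(L_1,\dots,L_{n'})$. So for large $M$,
\[
F'(\bL)\le\sup_{\mu_\cdot}\Big[F'-(1-\eta)\int I\Big]+\eta+\frac{1-\eta}{n'}\sum_iI_M(L_i).
\]
By \eqref{form}, $F'\le F+2\eta^2(1+\int I)$ and $F\le C+\frac12\int I$. Therefore the supremum is at most $g_0+C\eta$. The variables $I_M(L_i)$ are independent, since $I_M$ is translation invariant. Apply Step 1 and let $\eta\to0$.
\end{proof}

\subsection{A key result: the pinned partition function}
Assume \eqref{S}. Let $\Phi$ be $\Phi^b$ or $\Phi^{R,\tau}$, and let $a>0$. For a probability measure $m$ put
\begin{equation}\label{Z}
Z_T(m)=\E\exp\big\{T\big(\Phi(\bL)-a|L-m|_A^2-g_0\big)\big\},
\end{equation}
and let $G_m$ be the corresponding probability measure on paths.

Let $\Phi_a=\Phi-a\,1\otimes A$. At $0\ne\mu\in\mm$, its operator $B$ acts as $K-aK(A)$ on functions constant in time. This is less than $1$, because $K\le1$ and $K(A)>0$. On the orthogonal complement, $B<1$ by the choice of $b$ or by \eqref{hat}. So
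\[
\cG(\mu)=\log Ee^{Y_\infty(\Phi_a)}
\]
is finite and continuous in $\mu$. Let $\cG(0)$ be the bound in Lemma \ref{l:free} for $\Phi$.

\begin{prop}\label{p:pin}
Let $T_k\to\infty$. If $\dist(m_k,\mm)$ is bounded away from zero, then $Z_{T_k}(m_k)\to0$. If translates of $m_k$ converge to $\mu\in\mm$, then
\[
\limsup_k\log Z_{T_k}(m_k)\le C_0+\cG(\mu),
\]
where $C_0$ depends only on $V$.
\end{prop}
\begin{proof}
By Lemma \ref{l:ld}, for each $n$ and $\delta$ the events $\{d_n>\delta\}$ and $\{|L-m_k|_A>\delta\}$ contribute $o(1)$ to \eqref{Z}. This proves the first claim. For the second, translate so that $m_k\to\mu$; the path then starts at some point $x_k$. For each $n$ and $\delta$, only $E_{n,\delta}$ contributes. If $\mu=0$, drop the pin and use Lemma \ref{l:free}. So let $\mu=\psi^2\ne0$.

{\bf Step 1.} Let $F_k(\varphi)=\cE(\varphi)-a|\varphi^2-m_k|_A^2$, and let $F_k^*\le g_0$ be its supremum over normalized $\varphi\ge0$. We show that the supremum is attained for large $k$.

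Since $F_k(\psi)\to g_0$, Lemma \ref{l:cc} shows that all such $\varphi$ with $F_k(\varphi)\ge F_k^*-1/k$ approach $\psi$ in $H^1$, uniformly as $k\to\infty$. Fix a large $k$. Let $\varphi$ be a weak limit of a maximizing sequence, and put $s=\|\varphi\|_2^2$. Then $\varphi$ is close to $\psi$. Splitting as in Lemma \ref{l:cc}, and using weak lower semicontinuity of the pin, we get
\[
F_k^*\le F_k(\varphi)+(1-s)^2g_0.
\]
On $[1,1/s]$, the derivative of $t\mapsto F_k(\sqrt t\varphi)$ is close to $2V(\mu,\mu)-I(\mu)=\lambda$. Hence $F_k^*\ge F_k(\varphi)+\frac\lambda2(1-s)$. As $s$ is close to $1$, this forces $s=1$.

{\bf Step 2.} The maximizer $\psi_k$ is the ground state of
\[
p_k=2V*\mu_k-2aA*(\mu_k-m_k),\qquad\mu_k=\psi_k^2,
\]
and $p_k\to p$ in $\cB$. Expanding around the constant profile $\mu_k$ gives the identity
\[
\Phi(\bL)-a|L-m_k|_A^2=F_k^*+L(p_k)-\lambda(p_k)+\Phi_a(\bL-\mu_k).
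\]
Therefore
\begin{equation}\label{Zbound}
Z_{T_k}(m_k)=o(1)+e^{-T_k(g_0-F_k^*)}\,\nu_k\big(e^{Y(\Phi_a)};E_{n,\delta}\big).
\end{equation}
By Lemma \ref{l:gauss}, the last factor has limit superior at most $\|\psi\|_1e^{\cG(\mu)}\limsup_k\psi(x_k)$. Finally, $\|\psi\|_1\|\psi\|_\infty$ is bounded on $\mm\setminus\{0\}$ by compactness.
\end{proof}

Two consequences will be used. First, $\sup_m\log Z_T(m)\le C$ for large $T$. Second, suppose that $m$ is random and the law of its orbit converges to a measure $\Theta$ on $\widetilde\mm$. Then Skorokhod's representation and Fatou's lemma give
\begin{equation}\label{fatou}
\limsup\E\log Z_T(m)\le C_0+\int\cG\,d\Theta .
\end{equation}

\section{Identification and selection: Proofs of Theorem \ref{t1} and Theorem \ref{t2}}\label{s5}

\subsection{Proof of Theorem \ref{t1}}

\begin{prop}\label{p:id}
Let $T_k\to\infty$, and let $\Q_k$ satisfy $M(2T_k)-H(\Q_k)\ge g_0-o(1)$. Along a subsequence, the law of the orbit of $L_{[-T_k,0]}$ converges to a probability measure $\Theta$ on $\widetilde\mm$, and $\|\Q_k-\int\hQ_\mu d\Theta\|_S\to0$ for all $S$.
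\end{prop}
\begin{proof}
Write $T=T_k$. By \eqref{trunc}, $H(\Q_k)$ is bounded. Apply \eqref{ent} and Lemma \ref{l:ld} on $[-T,T]$, with $\Phi^0$ and $n=2$. They show that $L_{[-T,0]}$ and $L$ are, in probability, within $o(1)$ of a common point $\mu\in\mm$. We may choose $\mu$ as a measurable function of the past. Along a subsequence, the law of its orbit converges to some $\Theta$. Moreover,
\[
H(\Q_k)\le M(2T)-g_0+o(1)=\E^{\Q_k}I(\mu)+o(1).
\]
Let $G\propto e^{TL(p)}\P$ with $p=2V*\mu$. By \eqref{fk} and $\lambda(p)=\mu(p)-I(\mu)$,
\[
\tfrac1T\E^{\Q_k}\Ent\big(\Q_k(\cdot|\text{past})\,\big|\,G\big)\le H(\Q_k)-\E^{\Q_k}\big[L(p)-\lambda(p)\big]+o(1)=o(1).
\]
Fix $S'>S$, and let $t$ be uniform in $[0,T/2]$. By the chain rule and Pinsker's inequality, the laws of $\Q_k$ and $G$ on $[t,t+S']$, given the path up to $t$, are at total variation distance $o(1)$ in mean. We compare the former, restricted to $[t+S'-S,t+S']$, with $\hQ_\mu$.

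On $\{|\mu|_A\ge\eta\}$ the constants in Lemma \ref{l:semi} are uniform. Since $L$ is close to $\mu$, the event $\psi(\omega_t)<c$ has small probability for small $c$. Off this event, \eqref{semi} shows that the conditional law of $G$ on $[t+S'-S,t+S']$ is within $Cc^{-1}e^{-c'(S'-S)}+o(1)$ of $\hQ_\mu$.

On $\{|\mu|_A<\eta\}$, replacing $G$ by $\P$ increases the entropy per unit time by at most $2\|p\|_\infty$, which is small with $\eta$. The chain rule with intervals of length $S$ shows that the conditional law is close to $\P$ in mean. So is $\hQ_\mu$, whose entropy on such an interval is at most $SI(\mu)$.

Let $k\to\infty$, $S'\to\infty$, $c\to0$ and $\eta\to0$, in this order. By stationarity, $\|\Q_k-\E^{\Q_k}\hQ_\mu\|_S\to0$. It remains to note that $\mu\mapsto\hQ_\mu$ is continuous for $\|\cdot\|_S$. At $0$ we have just seen this. Elsewhere it follows from the density $\psi(\omega_0)e^{\int_0^S(p-\lambda)}\psi(\omega_S)$ with respect to $\int\P_xdx$.
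\end{proof}

Testing with $\hQ_\mu$, $\mu\in\mm$, gives $g(\eps)\ge g_0-o(1)$. Let
\[
e(T)=\Big(\frac1T\log\E e^{TV(L,L)}-g_0\Big)_+ .
\]
Then $e(T)\le C(1+1/T)$ by \eqref{khas}, and $e(T)\to0$ by Lemma \ref{l:ld}. For $\Q=\hP_\eps$, the function $g_0+e(\ell/\eps)+H-M(\ell/\eps)$ is nonnegative by \eqref{ent}. Its $\varpi$-integral tends to zero by \eqref{mix}. So it tends to zero at some $\ell=\ell(\eps)\in[1,2]$, and Proposition \ref{p:id} applies.\qed

\subsection{Proof of Theorem \ref{t2}: the lower bound}
We show that
\begin{equation}\label{lower}
\liminf_{\eps\to0}\frac{g(\eps)-g_0}\eps\ge\Lambda(\mu)\qquad\text{for each }\mu\in\mm .
\end{equation}
For $\mu=0$, dominated convergence gives $J_\eps(\P)/\eps\to\Lambda(0)$. So let $\mu\ne0$, and put
\[
X[\rho,V]=\frac12\iint_{[0,T']^2}\eps\rho(\eps|t-s|)\,V(\delta_{\omega_s}-\mu,\delta_{\omega_t}-\mu)\,ds\,dt .
\]
Since $p$ is bounded, the energy on $[0,T']$ equals $X[\rho,V]+\int_0^{T'}(p-\lambda)+T'g_0+o(T')$, uniformly in the path. By Lemma \ref{l:thermo},
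\[
g(\eps)-g_0=\lim_{T'\to\infty}\frac1{T'}\log\nu_{0,T'}\big(e^{X[\rho,V]}\big).
\]

{\bf Step 1.} Fix $\eta\in(0,1)$. Take $R$ large and $V'$ close to $V$ with $\hat V'\in C_c$. Put $U=(1-\eta)V'$, so that $K(U)\le1-\eta/2$. Write
\[
X[\rho_R,U]=(1-\eta)X[\rho,V]+\eta X',\qquad X'=\tfrac{1-\eta}\eta\big(X[\rho_R,V'-V]+X[\rho_R-\rho,V]\big).
\]
By \eqref{blocks}, $X'$ is a mixture of sums over blocks of forms of norm at most $c$, with $c$ from Lemma \ref{l:small}. The mixing measure is $\frac12\varpi_R+C_\eta|\varpi_R-\varpi|$. For large $R$ it has mass at most $1$, and it integrates $1/\ell$ to at most $\rho(0)$. There are at most $\eps T'/\ell+2$ blocks. H\"older's inequality, the Markov property and Lemma \ref{l:small} give $\log\nu(e^{X'})\le C(\eps T'+1)$, with $C$ independent of $\eta$. Hence
\begin{equation}\label{reduce}
(1-\eta)(g(\eps)-g_0)\ge\limsup_{T'\to\infty}\frac1{T'}\log\nu_{0,T'}\big(e^{X[\rho_R,U]}\big)-C\eta\eps .
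\end{equation}

{\bf Step 2.} For an interval $I$ let $\sigma_I=\sqrt\eps\int_{I/\eps\,\cap[0,T']}(\delta_{\omega_t}-\mu)dt$. Then
\[
X[\rho_R,U]=\int\varpi_R(d\ell)\,\ell^{-2}\int_\R U(\sigma_{[u,u+\ell]},\sigma_{[u,u+\ell]})\,du .
\]
Let $T'$ be a multiple of $T=\tau/\eps$, and cut $[0,T']$ into blocks of length $T$. On each block, $Y(r\otimes U)$ is given by the same formula, with the intervals centered in the block and folded back at its ends.

The two expressions differ only through intervals that cross an end of a block. Define $U^\#$ by $\hat U^\#=|\hat U|$, so that $|U(\sigma+\sigma',\sigma+\sigma')|\le2U^\#(\sigma,\sigma)+2U^\#(\sigma',\sigma')$. It follows that $X[\rho_R,U]$ is at least the sum over blocks of the time shifts of $Y(r\otimes U)-C_RY'$, where
\[
Y'=\int_0^R\big[U^\#(\sigma_{[0,u]},\sigma_{[0,u]})+U^\#(\sigma_{[\tau-u,\tau]},\sigma_{[\tau-u,\tau]})\big]du .
\]
This is a nonnegative functional of the type in Lemma \ref{l:gauss}, and $EY'_\infty=2R^2\tr_\mu(U^\#)$ does not depend on $\tau$.

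Restrict the path to $B(0,1)$ at the ends of all blocks. By Lemma \ref{l:gauss}(i),
\[
\liminf_{\eps\to0}\inf_{|x|\le1}\nu_{x,T}\big(e^{Y-C_RY'};|\omega_T|\le1\big)\ge c_\psi\,Ee^{Y_\infty-C_RY'_\infty},
\]
with $c_\psi>0$. Tilting by $e^{Y_\infty}$ gives the noise a covariance at most $2/\eta$. By Jensen's inequality, the logarithm of the right side is therefore at least $\log Ee^{Y_\infty}-C$, with $C$ independent of $\tau$.

{\bf Step 3.} We have $\int r(s,s)ds=\frac12(\tau\rho_R(0)+1)$. Hence
\begin{equation}\label{szego}
\frac1\tau\log Ee^{Y_\infty}=\Big(\rho_R(0)+\frac1\tau\Big)\tr_\mu(U)-\frac1{2\tau}\sum_{j\ge0}\log{\det}_2\big(1-\hat\rho_R(\pi j/\tau)K(U)\big).
\end{equation}
Insert Step 2 into \eqref{reduce} using the Markov property. Let $\eps\to0$ and then $\tau\to\infty$; the Riemann sums converge by \eqref{hat} and \eqref{det}. Finally let $\eta\to0$, with $R\to\infty$ and $V'\to V$. Fatou's lemma gives \eqref{lower}.

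\subsection{Proof of Theorem \ref{t2}: the upper bound}\label{s:upper}

{\bf Step 1.} For any $\Q$ with stationary increments and $H<\infty$, let $D(T)=\E^\Q|L_{[0,T]}-L_{[-T,0]}|_A^2$. With $m=L_{[-T/2,0]}$, stationarity gives $\E^\Q|L-m|_A^2\le\frac94D(T/2)$. Apply \eqref{ent} to the exponent in \eqref{Z}, with $\Phi=\Phi^b$ and $a=b/3$. The term $bD(T/2)$ absorbs the cost of the pin, and we obtain
\begin{equation}\label{apriori}
\Delta(T):=g_0+\frac{C_1}T+H-M(T)\ge\frac b4D(T/2)\ge0 .
\end{equation}
The constant $C_1$ depends only on $V$. For bounded $T$, \eqref{apriori} follows from \eqref{ent} and \eqref{khas} after increasing $C_1$.

Now let $\Q=\hP_\eps$. By \eqref{mix} and \eqref{lower},
\begin{equation}\label{intD}
\int\Delta(\ell/\eps)\,\varpi(d\ell)\le C\eps .
\end{equation}
Given a sequence $\eps\to0$, Fatou's lemma provides $\ell_0>0$ and a subsequence along which $\Delta(2\ell_0/\eps)\le C\eps$. In particular $D(\ell_0/\eps)\le C\eps$. From now on $m=L_{[-\ell_0/\eps,0]}$. By Proposition \ref{p:id} we may assume that the law of its orbit converges to some $\Theta$, and that \eqref{mixture} holds.

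{\bf Step 2.} For a large integer $N$ take
\[
\tau=N\ell_0,\qquad T=\tau/\eps,\qquad a=N^{-3},\qquad\Phi=\Phi^{R,\tau}.
\]
By the triangle inequality, $a\E^\Q|L-m|_A^2\le aN^2D(\ell_0/\eps)\le C\eps/N$.

By stationarity, $\E^\Q\Phi(\bL)-H$ is the functional $J_\eps$ for the kernel
\[
\bar\rho(u)=\Big(1-\frac u\tau\Big)\rho_R(u)+\frac1\tau\int_u^\infty\rho_R,\qquad\text{for which}\quad\bar\rho''=\Big(1-\frac u\tau\Big)\rho_R''+\frac3\tau|\rho_R'| .
\]
Recall that $\rho''$ is bounded below on $(0,R]$. So the probability measure $\bar\varpi=\frac12\ell^2\bar\rho''d\ell$ satisfies $\bar\varpi\le(1+\eta)\varpi$, where $\eta\to0$ as $N\to\infty$ and then $R\to\infty$. Since $\Delta\ge0$, \eqref{intD} yields
\[
J_\eps(\Q)-\big[\E^\Q\Phi(\bL)-H\big]=\int\Big(\frac{C_1\eps}\ell-\Delta(\ell/\eps)\Big)d(\varpi-\bar\varpi)\le C\eps\big(|\rho(0)-\bar\rho(0)|+\eta\big).
\]
The definition of $G_m$ gives the identity
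\[
\mathsf h:=\E^\Q\Ent\big(\Q(\cdot|\text{past})\,\big|\,G_m\big)=\E^\Q\log Z_T(m)-T\,\E^\Q\big[\Phi(\bL)-a|L-m|_A^2-g_0-H\big].
\]
Altogether,
\begin{equation}\label{master}
\frac{J_\eps(\Q)-g_0}\eps+\frac{\mathsf h}\tau\le\frac1\tau\E^\Q\log Z_T(m)+e_{R,N},\qquad\lim_{R\to\infty}\lim_{N\to\infty}e_{R,N}=0 .
\end{equation}

{\bf Step 3.} For $\mu\ne0$, $\cG(\mu)/\tau$ is given by \eqref{szego} with $U=V$, with two changes. There is an extra term $-2a\tr_\mu(A)/\tau$, and the term $j=0$ involves $K-aK(A)$ in place of $K$. By compactness,
\begin{equation}\label{gapa}
1-K+aK(A)\ge a\big(1-K+K(A)\big)\ge ca
\end{equation}
uniformly in $\mu$. By \eqref{det}, the term $j=0$ is therefore $O(N^{-1}\log N)$. By \eqref{hat} and \eqref{det}, $\cG/\tau\to\Lambda$ boundedly as $N\to\infty$ and then $R\to\infty$. The same holds at $\mu=0$.

Now \eqref{fatou} and \eqref{master} give, along our subsequence,
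\[
\limsup\frac{g(\eps)-g_0}\eps\le\int\Lambda\,d\Theta .
\]
Comparison with \eqref{lower} proves Theorem \ref{t2}.\qed

\smallskip
The same comparison shows that
\begin{equation}\label{hsmall}
\lim_{R\to\infty}\limsup_{N\to\infty}\limsup_{\eps\to0}\ \mathsf h/\tau=0 .
\end{equation}

\section{The critical time scale and examples: Proofs of Theorem \ref{t3} and Theorem \ref{t4}}\label{s6}

\subsection{Proof of Theorem \ref{t3}}
We work along the subsequence of Section \ref{s:upper}. Test functions now depend on the slow time $\eps t$, so that
\[
\xi(h)=\sqrt\eps\int(\delta_{\omega_t}-\mu)\big(h(\eps t,\cdot)\big)dt .
\]
Let $\chi_\eps$ be any $[0,1]$-valued functionals of the increments on $[0,\ell/\eps]$. Under the stationary Pekar process, along a further subsequence, $(\chi_\eps,\xi)$ converges in finite-dimensional law to a pair $(\chi,\xi)$. Here $\xi$ is a white noise on $L^2([0,\ell];\psi^\perp)$. Put $F(\xi)=E[\chi|\xi]$.

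{\bf Step 1: $F$ depends only on the restriction of $\xi$ to $\cH_\ell$.}
Since $\psi\in H^2$, \eqref{form} shows that $\nabla p$ is bounded and uniformly continuous. Differentiating $\cL\psi=0$ gives $\cL\partial_i\psi=\psi\,\partial_ip$. Hence the vectors $\iota(\partial_ip)$ span $\cN$, and for smooth $h$,
\begin{equation}\label{orth}
\la\iota h,\iota(\partial_ip)\ra=-\int_0^\ell\mu\big(\partial_ih(s,\cdot)\big)ds .
\end{equation}
Shift the stationary path by $\sqrt\eps y$, and put $v=-\iota(y\cdot\nabla p)$. The shift does not change $\chi_\eps$. By \eqref{orth}, in the limit it changes $\xi$ into $\xi+v$.

Let $\mu_y,p_y$ be the translates of $\mu,p$ by $\sqrt\eps y$. Up to endpoint factors tending to $1$, the density of the shifted law is $\exp\int(p_y-p)(\omega_t)dt$. Since $\mu(p_y-p)=-V(\mu_y-\mu,\mu_y-\mu)$, this converges to $e^{\la v,\xi\ra-|v|^2/2}$, jointly with $(\chi_\eps,\xi)$. The limit has mean one, so the densities are uniformly integrable. For bounded continuous cylinder functions $f$ we get
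\[
E[F(\xi)f(\xi+v)]=E\big[F(\xi)f(\xi)e^{\la v,\xi\ra-|v|^2/2}\big]=E[F(\xi+v)f(\xi+v)].
\]
Thus $F(\xi+v)=F(\xi)$ almost surely, as claimed.

Conversely, let $F$ be a continuous $[0,1]$-valued function of finitely many $\xi(h)$, where $h(s,\cdot)\in C_c^\infty$ and $\int_0^\ell\mu(\nabla h)ds=0$. Such $\iota h$ are dense in $\cH_\ell$. Define $\chi_\eps$ by evaluating $F$ on the path minus its time average. This is a functional of the increments. The time average is $O(\sqrt\eps)$ in probability, by the spectral gap and the exponential decay of $\psi$ (we center $\mu$ at its mean). By Taylor's formula, subtracting it changes $\xi(h)$ by $o(1)$. So each such $F$ arises from some $\chi_\eps$.

Clearly $\hQ_\mu(\chi_\eps)\to\mathbf N(1)(F)$. The limit in the theorem will therefore follow, with both inequalities, from
\begin{equation}\label{goal}
\hP_\eps(\chi_\eps)\to\mathbf N(C_\ell)(F).
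\end{equation}

{\bf Step 2: the limit of $G_m$.}
Translate space, depending on the past, so that $|m-\mu|_A\le\dist(m,\mm)+\eps$. Let $x$ be the resulting starting point. We claim that $|x|+\eps^{-1/2}|m-\mu|_A$ is tight.

Expand \eqref{hess} at the translate of $\psi$ nearest to $\varphi$. By \eqref{N}, we get $g_0-\cE(\varphi)\ge c\,\dist(\varphi^2,\mm)^2$ for $\varphi$ close to $\psi$ in $H^1$. So in \eqref{Zbound}, $g_0-F_k^*\ge c'\dist(m_k,\mm)^2$. Hence $Z_T(m)\to0$ along any sequence on which $|x|+\eps^{-1/2}|m-\mu|_A\to\infty$. On the other hand, for one fixed pair $(R,N)$ we have $\log Z_T\le C$, and $\E^\Q\log Z_T(m)\ge-C$ by \eqref{master}. This proves the claim.

Consider now a sequence of pasts with $|x|+\eps^{-1/2}|m-\mu|_A\le C_2$. By Arzel\`a--Ascoli we may assume that $w=\eps^{-1/2}A*(m-\mu)$ converges locally uniformly and boundedly. Expanding around $\mu$,
\[
dG_m\propto\exp\{Y(\Phi_a)+2a\,\xi(w)\}\,d\nu_{x,T}.
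\]
On $E_{n,\delta}$ this density is uniformly integrable, by Lemma \ref{l:gauss}(ii) and \eqref{lin}. The complement is negligible, as in Proposition \ref{p:pin}. So under $G_m$, $\xi$ converges to a Gaussian field on $[0,\tau]$. Its law $\mathbb G$ has covariance $(1-B)^{-1}$ and mean $2a(1-B)^{-1}\iota w$.

Let $\chi_j$ and $\xi^j$ be the time shifts of $\chi_\eps$ and $\xi|_{\cH_\ell}$ to the slow intervals $[(2j-1)\ell,2j\ell]$, for $1\le j\le J=\lceil\tau/2\ell\rceil-1$. Under the normalized $\nu_{x,T}$, \eqref{semi} shows that pieces of path on separated slow intervals inside $(0,\tau)$ are asymptotically independent stationary Pekar paths. So in the limit the $\chi_j$ are independent given $\xi$, with conditional means $F(\xi^j)$. This persists under $G_m$, because the limiting density is a function of $\xi$ (Step 2 of Lemma \ref{l:gauss}). By Hoeffding's lemma, for $s>0$,
\begin{equation}\label{hoef}
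\limsup_{\eps\to0}G_m\big(e^{s\sum_j\chi_j}\big)\le e^{s^2J}\,\mathbb G\Big(\prod_je^{sF(\xi^j)}\Big).
\end{equation}

{\bf Step 3: the Gaussian law.}
We claim that the covariance of $(\xi^j)_j$ lies between two positive constants independent of $R$ and $N$. The lower bound holds because $\|B\|\le C$.

For the upper bound, let $f$ be a sum of elements of $\cH_\ell$ placed on the $J$ intervals. Expand it in cosines with frequencies $\zeta_i=\pi i/\tau$.
\begin{itemize}
\item For $i\ge1$, the operators $(1-\hat\rho_R(\zeta_i)K)^{-1}$ are uniformly bounded on $\cN^\perp$.
\item On $\cN$ they are at most $C(1+\zeta_i^{-2})$. The $\cN$-component of $f$ has integral zero on each interval, so its primitive has norm at most $\ell\|f\|$.
\item The coefficient at $i=0$ lies in $\cN^\perp$. There the quadratic form of $(1-B_0)^{-1}$, with $B_0=K-aK(A)$, is at most that of $(1-K)^{-1}$.
\end{itemize}
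This proves the claim.

We use the following decoupling inequality \cite[Theorem 1(i)]{CDP}. If the covariance of a Gaussian vector $(X_j)_j$ is at most $q$ times its block diagonal, then $E\prod f_j(X_j)\le\prod(Ef_j(X_j)^q)^{1/q}$ for all $f_j\ge0$. It extends to our setting by martingale convergence. With Hoeffding's lemma, it bounds the right side of \eqref{hoef} by
\begin{equation}\label{dec}
\exp\Big\{s\sum_j\mathbb G\big(F(\xi^j)\big)+Cs^2J\Big\}.
\end{equation}

Next we identify the law of $\xi^j$. Let $\Pi$ be the projection onto $\cN^\perp$. By \eqref{gapa} and the last item above, $\|\Pi(1-B_0)^{-1}\|\le Ca^{-1/2}$. So the mean of $\xi^j$ is $O(\sqrt a)$.

The frequency $i=0$ contributes $\frac\ell\tau\Pi B_0(1-B_0)^{-1}\Pi$ to the covariance minus the identity. This is $O(1/\tau)$ in Hilbert--Schmidt norm, by the same two bounds. If the interval starts at $u$, the other frequencies contribute the compression to $\cH_\ell$ of the kernel
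\[
\frac1\tau\sum_{i\ge1}\big[\cos\zeta_i(t-t')+\cos\zeta_i(2u+t+t')\big]\,\hat\rho_R(\zeta_i)K\big(1-\hat\rho_R(\zeta_i)K\big)^{-1}.
\]
Each compressed summand has Hilbert--Schmidt norm at most $C\hat\rho_R(\zeta_i)$. Indeed, on $\cN$ the removal of constants gives a factor $\min(1,\zeta^2)$, which cancels the singularity.

Let $N\to\infty$, with $u$ and $\tau-u$ tending to infinity, and then let $R\to\infty$. The first part is a Riemann sum and converges to $C_\ell-1$. The second tends to zero by the Riemann--Lebesgue argument: approximate the non-oscillating factor by step functions of $\zeta$. Both limits hold in Hilbert--Schmidt norm. As the covariances are bounded below, the law of $\xi^j$ converges to $\mathbf N(C_\ell)$ in total variation. Therefore
\[
J^{-1}\sum_j\mathbb G\big(F(\xi^j)\big)\to\mathbf N(C_\ell)(F),
\]
uniformly over pasts satisfying the bound $C_2$.

{\bf Step 4: conclusion.} By stationarity and the entropy inequality,
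\[
sJ\,\hP_\eps(\chi_\eps)\le\mathsf h+\E^\Q\log G_m\big(e^{s\sum_j\chi_j}\big).
\]
For pasts violating the bound $C_2$, the logarithm is at most $sJ$. For the others we use \eqref{dec}. Let $\eps\to0$, $N\to\infty$, $R\to\infty$, $C_2\to\infty$ and $s\to0$, in this order. By \eqref{hsmall} we obtain $\limsup\hP_\eps(\chi_\eps)\le\mathbf N(C_\ell)(F)$. Applying this to $1-\chi_\eps$ as well proves \eqref{goal}.

Finally, $C_\ell\ge c$ and $C_\ell-1$ is Hilbert--Schmidt. So the two Gaussian laws are equivalent, by the Feldman--H\'ajek theorem. They differ, since $C_\ell>1$ on $\cN$-valued functions. As $\ell\to0$, $C_\ell-1$ is the compression of $C_1-1$ to subspaces decreasing to $\{0\}$, so its Hilbert--Schmidt norm tends to zero. As $\ell\to\infty$, the normalized dilates $f$ of an $\cN$-valued function of mean zero satisfy $\la f,C_\ell f\ra\to\infty$.\qed

\subsection{Proof of Theorem \ref{t4}}
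Let $d=3$ and $\theta(V)=\sup_\mu V(\mu,\mu)/I(\mu)$. Let $V_0$ be the multiple of $e^{-|x|^2}$ with $\theta(V_0)=1$. Let $\mathcal V$ consist of all $V=V_0+U$ with $U$ radial, $1$-Lipschitz and
\[
|U(x)|\le\tfrac1{64}(1+|x|^2)^{-1}.
\]
This set is compact in $C_0$. By Hardy's inequality $|U(\mu,\mu)|\le I(\mu)/8$, so $\frac78\le\theta(V)\le\frac98$.

If $V(\mu,\mu)\ge\frac34I(\mu)$, then $V_0(\mu,\mu)\ge\frac58I(\mu)$. By \eqref{short}, this confines $I(\mu)$ to a fixed compact subset of $(0,\infty)$. So $\theta$ is continuous on $\mathcal V$. By Lemma \ref{l:cc}, the potential $V^\circ=V/\theta(V)$ has $g_0=0$ and nonzero maximizers. The same lemma shows that the set of pairs $(V,\mu)$, with $V\in\mathcal V$ and $\mu\ne0$ a maximizer for $V^\circ$, is compact modulo translations. Hence
\[
|\Lambda(\mu)|\le C_*\qquad\text{for all such pairs.}
\]
In contrast, for $V$ of short range,
\begin{equation}\label{L0}
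\Lambda(0)=\frac{\rho(0)}{\theta(V)}\int\frac{V(x)}{2\pi|x|}dx .
\end{equation}
This can be made large of either sign by changing $U$ arbitrarily far from the origin, because $\int|x|^{-1}(1+|x|^2)^{-1}dx=\infty$.

\smallskip{\it Proof of (a).} Take
\[
U=\tfrac1{128}(1+|x|^2)^{-1-\delta}+\sum_{j\ge1}c_j2^{-j}e^{-j|x|^2},\qquad0\le c_j\le\tfrac1{128}.
\]
For small $\delta$ we have $\Lambda(0)>C_*$. By Theorem \ref{t2}, $\hP_\eps\to\P$ for the potential $V^\circ$.

Since $V$ is strictly decreasing, the strict rearrangement inequality \cite[Lemma 3]{Li} shows that each maximizer is radial after a translation. Maximizers are smooth, positive and exponentially decaying by the Euler--Lagrange equation.

The function $\theta$ is convex in each $c_j$. So all its partial derivatives exist for almost every $(c_j)$ under the product of uniform laws; fix such a sequence. The derivatives determine the numbers $I(\mu)^{-1}\int e^{-j|x|^2}d(\mu*\mu)$, which are thus the same for all radial maximizers. By the moment problem on $[0,1]$, these numbers determine the radial measure $\mu*\mu/I(\mu)$, and hence $\mu*\mu$. Since $\hat\mu$ is real analytic and $\hat\mu(0)=1$, they determine $\mu$. We call this maximizer $\mu_*$.

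The mean-field partition function equals $\nu_{0,T}(e^{Y(\Phi^0)})$ at $\mu_*$. It tends to infinity by Lemma \ref{l:gauss}(i), because $K$ has the eigenvalue $1$. The contribution of $\{|L|_A\le\delta'\}$ is bounded by Lemma \ref{l:free}. That of $\{\dist(L,\mm)>\delta'\}$ tends to zero by Lemma \ref{l:ld}. So $L$ concentrates at the translates of $\mu_*$.

\smallskip{\it Proof of (b).} Let $V$ now denote the normalized potential from (a), and $\Lambda^V$ its zero-point energy. It is a mixture of Gaussians, and hence positive definite. Let $w=2V_0$, whose Pekar energy is positive. For $\frac12\le s\le1$ put
\[
W=sV+R^{-2}w(\cdot/R).
\]
By scaling, $W$ has positive Pekar energy. So each of its maximizers satisfies
\[
0<V(\mu,\mu)-I(\mu)-(1-s)V(\mu,\mu)+R^{-2}w(0).
\]
By Lemma \ref{l:cc} for $V$, as $R\to\infty$ the maximizers fall into two separated classes, uniformly in $s$. The {\it narrow} ones approach $\mu_*$ modulo translations and require $s\to1$. The {\it wide} ones have $I(\mu)\to0$.

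At $s=\frac12$ all maximizers are wide. At $s=1$, the measure $\mu_*$ has energy $R^{-2}(w(0)-o(1))$. By \eqref{short} and scaling, a wide maximizer has energy at most $R^{-2}\sup_\mu[w(\mu,\mu)-\frac12I(\mu)]$, and this supremum is less than $w(0)$. So at $s=1$ all maximizers are narrow. For fixed large $R$, the set of $s$ admitting a maximizer of a given class is closed, by Lemma \ref{l:cc}. By connectedness, some $s=s(R)$ admits both.

For the narrow maximizer, $\Lambda^W\to\Lambda^V(\mu_*)$ by continuity. For the wide one, $\Lambda^W(\mu)\ge\rho(0)\tr_\mu(W)$ by \eqref{det}. By reversibility, the integrand of $\tr_\mu(U)$ in \eqref{Kt} is nonnegative when $U$ is positive definite. Since $\hQ_\mu\to\P$, Fatou's lemma gives
\[
\liminf\Lambda^W(\mu)\ge\Lambda^V(0)>\Lambda^V(\mu_*).
\]
So the two values differ for large $R$.

\smallskip{\it Proof of (c).} We construct $V_k\in\mathcal V$ by successively adding to $V_0$ smooth radial functions supported in disjoint annuli that tend to infinity. By \eqref{L0} we can arrange that $\Lambda(0)>C_*$ for $V_k^\circ$ when $k$ is even, and $\Lambda(0)<-C_*$ when $k$ is odd. Each new annulus may start as far out as we wish.

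By compactness, there is $f\in C_c(\R^3;[0,1])$ with $\E^{\hQ_\mu}f(\omega_S-\omega_0)\ge\frac45$ for all $S$ and all the pairs $(V,\mu)$ above. Fix $S$ with $\E f(\omega_S-\omega_0)\le\frac15$.

Apply Theorem \ref{t2} to $V_k^\circ$. It gives $\eps_k<1/k$ such that every $\Q$ with $J_{\eps_k}(\Q)\ge g(\eps_k)-\eps_k^2$ satisfies
\[
\E^\Q f(\omega_S-\omega_0)\le\tfrac25\quad(k\text{ even}),\qquad\E^\Q f(\omega_S-\omega_0)\ge\tfrac35\quad(k\text{ odd}).
\]
Place all later annuli so far out that the limit $V=\lim V_k$ satisfies $\|V^\circ-V_k^\circ\|_\infty\le\eps_k^2/2$. Then every maximizer of $J_{\eps_k}$ for $V^\circ$ is such a $\Q$ for $V_k^\circ$. So no family of maximizers for $V^\circ$ converges.\qed

\end{document}
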